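\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{natbib}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}

\title{\Large\textbf{Convex Completion: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent \citet{QT} show that weak and strict comparisons on a convex set extend to a convex preference exactly when they satisfy a separating property on all finite menus. This note proves their theorem, in full generality, in three short steps. Zorn's lemma is applied to the strict comparisons alone. Every weak comparison of the resulting relation then has a finite certificate, and transitivity is obtained by taking the union of two certificates. The finite algorithm and the six lemmas behind the original proof are not needed. The same argument yields their characterization of strictly convex completions.
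\end{abstract}

\section{Introduction}

Economic models routinely assume that preferences are convex, while an observer of a decision maker sees only some of her comparisons. It is therefore natural to ask which collections of comparisons could have come from a convex preference. \citet{QT} have answered this question with no finiteness or topological assumptions. The purpose of this note is to give a simpler proof of their answer.\medskip

The data are two relations on a convex set $X$: a relation $R$ of weak comparisons and a relation $P$ of strict ones. For a finite menu $A$, let $\Pi(A)$ be the smallest convex set that contains $A$ and is closed under passing to $R$-better alternatives. A convex preference that agrees with the data ranks all of $\Pi(A)$ weakly above the worst member of $A$. Hence some member of $A$ is $P$-better than no point of $\Pi(A)$. This is the \textit{separating property} (SP). Theorem 1 of \citet{QT} says that SP on all finite menus is also sufficient for such a preference to exist.\medskip

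Their proof of sufficiency has two tiers. An algorithm first constructs a preference that respects all weak comparisons and the strict comparisons of finitely many alternatives. Zorn's lemma is then applied to pairs of relations, with the help of six lemmas. Since $R$ grows along a chain of pairs, so does $\Pi$, and membership in $\Pi(A)$ has to be unwound into finite paths. The algorithm is used to show that a maximal pair leaves no comparison undecided.\medskip

The proof below keeps $R$, and therefore $\Pi$, fixed. Enlarge $P$ to a relation $Q$ that is maximal subject to SP, and let $x\succsim y$ mean that $yQx$ fails. Completeness is then immediate. By maximality, $x\succsim y$ holds exactly when adding the pair $(y,x)$ to $Q$ would violate SP on some finite menu. The members of that menu other than $y$ form a \textit{certificate} for $x\succsim y$. The key observation is that certificates compose: the union of a certificate for $x\succsim y$ and one for $y\succsim z$ is a certificate for $x\succsim z$. Convexity and agreement with $R$ take one line each. The only outside result used is Zorn's lemma.\medskip

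Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} states and proves the theorem. The Appendix, which the main proof does not use, treats strictly convex completions in the same way.

\subsection{Related Literature}

Completing a relation by passing to a maximal extension goes back to \citet{Szpilrajn}. \citet{Suzumura} characterizes the data that admit a completion when convexity is not required, and \citet{Duggan} and \citet{Demuynck} give general extension theorems. The latter covers a property stronger than convexity. \citet{Scapparone} settles the convex problem when all comparisons are strict. I know that paper only through the account of \citet{QT}, and make no claim about how its argument compares with mine in that special case. \citet{DP} construct convex preferences from comparisons generated by half-spaces.\medskip

The closest work is \citet{QT}. The theorems, the definitions and the easy implications below are theirs, as is the idea of maximizing subject to SP. Certificates also have a source in their paper. Section OA-4 of their Online Appendix uses the same condition to describe the comparisons shared by all convex completions. There, following \citet{Varian}, they add the opposite comparison to the data and test the result. Step 2 below is that argument, with maximality in the place of their appeal to the main theorem. A finite analogue appears in scheduling, where \citet{MSS} use one procedure both to test AND/OR precedence constraints for feasibility and to find implied constraints. What this note adds is the restriction of the maximization to strict comparisons and the composition of certificates. Together they turn a consequence of the theorem into a proof of it.\medskip

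One could also shorten the original proof by combining its algorithm with a compactness theorem, in the manner of \citet{GKS}. That route still has both tiers, since it builds preferences for the finite parts of the data before passing to a limit. The proof below has no finite tier.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a nonempty convex subset of a real vector space. A \textit{menu} is a nonempty set $A\subseteq X$, and $co(A)$ is its convex hull. For a binary relation $Q$ on $X$, write $x^{\downarrow}_Q=\{y\in X:xQy\}$.\medskip

A \textit{preference} is a complete and transitive relation $\succsim$ on $X$; its asymmetric part is written $\succ$. It is \textit{convex} if $tx+(1-t)y\succsim y$ whenever $x\succsim y$ and $t\in[0,1]$. In that case every upper contour set $\{y:y\succsim x\}$ is convex, because a mixture of two of its points is weakly preferred to the worse of the two.

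\section{Convex Completion}\label{sec:main}

This section recalls the separating property, states the theorem of Quah and Tang, and proves it.

\subsection{Main Result}

An \textit{order pair} $p=(R,P)$ consists of a reflexive relation $R$ and an arbitrary relation $P$ on $X$. Let $G_P=\{x\in X:x^{\downarrow}_P\neq\emptyset\}$.

\begin{definition}
A completion of $p=(R,P)$ is a preference $\succsim$ with $R\subseteq{\succsim}$ and $P\subseteq{\succ}$. If the preference is convex, it is called a convex completion.
\end{definition}

For a menu $A$, put
\[
\Pi^0(A)=co(A),\qquad
\Pi^{k+1}(A)=co\bigl(\{x:xRy\text{ for some }y\in\Pi^k(A)\}\bigr),
\]
and $\Pi(A)=\bigcup_{k\ge0}\Pi^k(A)$. Quah and Tang write $\Pi_R(A)$; the subscript can be dropped here because $R$ never changes.\medskip

Call a set $C\subseteq X$ \textit{$R$-closed} if it is convex and contains $x$ whenever $xRy$ for some $y\in C$. Then \textit{$\Pi(A)$ is the smallest $R$-closed set containing $A$}. Indeed, the convex sets $\Pi^k(A)$ increase with $k$ because $R$ is reflexive, so their union is convex. If $xRy$ and $y\in\Pi^k(A)$, then $x\in\Pi^{k+1}(A)$. Finally, by induction on $k$, an $R$-closed set that contains $A$ contains every $\Pi^k(A)$. In particular,
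\begin{equation}\label{eq:closure}
A\subseteq\Pi(B)\quad\Longrightarrow\quad\Pi(A)\subseteq\Pi(B).
\end{equation}

\begin{definition}
The separating property (SP) holds for $p=(R,P)$ on a finite menu $A$ if $x^{\downarrow}_P\cap\Pi(A)=\emptyset$ for at least one $x\in A$.
\end{definition}

SP can reveal comparisons that are not listed in the data. The proof is built on inferences of the following kind.\medskip

\noindent\textbf{Example 1.} Let $X=\mathbb{R}$, let $R$ be equality, and let $P=\{(0,1)\}$. The set $\Pi(\{0,3\})=[0,3]$ contains $1$, so no convex completion has $0$ as a worst member of $\{0,3\}$. The worst member must be $3$, and hence $2\succsim3$. In the language of the proof, $\{0\}$ is a certificate for the pair $(2,3)$.\qed

\begin{theorem}[\citealp{QT}]\label{thm:main}
Let $p=(R,P)$ be an order pair. The three conditions below are equivalent.\smallskip

\emph{(i)} There is a convex completion of $p$.

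\emph{(ii)} SP holds for $p$ on all finite menus.

\emph{(iii)} SP holds for $p$ on all finite menus $A\subseteq G_P$.
\end{theorem}

Conditions (ii) and (iii) are equivalent because a menu with a member $x\notin G_P$ satisfies SP through $x^{\downarrow}_P=\emptyset$. To see that (i) implies (ii), let $\succsim$ be a convex completion and let $x$ be a $\succsim$-worst member of a finite menu $A$. The set $\{y:y\succsim x\}$ is $R$-closed and contains $A$, so it contains $\Pi(A)$. It is disjoint from $x^{\downarrow}_P$ because $P\subseteq{\succ}$. The substance of the theorem is the remaining implication.

\subsection{Proof of Sufficiency}

\begin{proof}[Proof that \emph{(ii)} implies \emph{(i)}]
Call a relation $Q$ \textit{separating} if SP holds for $(R,Q)$ on all finite menus. By assumption, $P$ is separating.\medskip

\noindent\textit{Step 1: The preference.} A violation of SP on a finite menu $A$ uses only finitely many pairs of $Q$, one for each member of $A$, and $\Pi(A)$ does not depend on $Q$. So the union of a nonempty chain of separating relations is separating. By Zorn's lemma, there is a maximal separating relation $Q\supseteq P$. Define
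\[
x\succsim y\quad\Longleftrightarrow\quad\text{not }yQx.
\]
We cannot have both $xQy$ and $yQx$, since SP would then fail on $\{x,y\}$. Hence $\succsim$ is complete, and its asymmetric part is $Q$, which contains $P$.\medskip

\noindent\textit{Step 2: Certificates.} A \textit{certificate} for $(x,y)$ is a finite, possibly empty, set $S\subseteq X$ such that
\[
\Pi(S\cup\{y\})\ \text{ contains }x\ \text{ and meets }s^{\downarrow}_Q\text{ for every }s\in S.
\]
We claim that \textit{$x\succsim y$ if and only if $(x,y)$ has a certificate.} If $S$ is a certificate, then $yQx$ would violate SP on $S\cup\{y\}$, so $x\succsim y$. Conversely, let $x\succsim y$. By maximality, $Q\cup\{(y,x)\}$ violates SP on some finite menu $A$. Since $Q$ does not, the violation uses the new pair, so $y\in A$ and $x\in\Pi(A)$. The new pair changes no lower contour set except that of $y$. Thus $A\setminus\{y\}$ is a certificate.\medskip

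\noindent\textit{Step 3: Verification.} If $xRy$, then $\emptyset$ is a certificate for $(x,y)$. So $R\subseteq{\succsim}$.

If $S$ is a certificate for $(x,y)$, then it is one for $(tx+(1-t)y,\,y)$ for all $t\in[0,1]$, because $\Pi(S\cup\{y\})$ is convex. So $\succsim$ is convex.

Let $S$ be a certificate for $(x,y)$ and $T$ a certificate for $(y,z)$. By \eqref{eq:closure}, the set $\Pi(S\cup T\cup\{z\})$ contains $\Pi(T\cup\{z\})$ and hence $y$. By \eqref{eq:closure} again, it contains $\Pi(S\cup\{y\})$. Therefore $S\cup T$ is a certificate for $(x,z)$. So $\succsim$ is transitive, and it is a convex completion of $p$.
\end{proof}

\noindent\textbf{Remark 1.} The linear structure enters only in the line on convexity. Delete that line, and replace $\Pi(A)$ by
\[
\Gamma(A)=\{x: xRx^1R\cdots Rx^m\text{ for some }m\ge1\text{ and }x^1,\dots,x^m\in X\text{ with }x^m\in A\},
\]
which also satisfies \eqref{eq:closure}. The proof then produces a completion whenever this version of SP holds on all finite menus. If it fails on $A$, then from each member of $A$, one $P$-step followed by $R$-steps leads back into $A$. Since $A$ is finite, $R\cup P$ has a cycle containing a $P$-step. So the absence of such cycles guarantees a completion, which is the theorem of \citet{Suzumura}. On this route, convexity costs one line more than the classical result.\medskip

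\noindent\textbf{Remark 2.} Like the original proof, this one is nonconstructive. When $G_P$ is finite, Algorithm I of \citet{QT} remains the way to test SP and to compute a completion. It is just not needed for Theorem \ref{thm:main}.

\section*{Appendix: Strictly Convex Completion}

A preference is \textit{strictly convex} if $tx+(1-t)y\succ y$ whenever $x\succsim y$, $x\neq y$ and $t\in(0,1)$. With $\Gamma$ as in Remark 1, let $\Lambda(A)=co(\Gamma(A))$. The \textit{transitive separation property} (TSP) holds for $(R,P)$ on a finite menu $A$ if some $x\in A$ is an extreme point of $\Lambda(A)$ and has $x^{\downarrow}_P\cap\Lambda(A)=\emptyset$. The next result is from Section OA-5 of \citet{QT}, who first pass from TSP to a stronger property and then adapt their proof of Theorem \ref{thm:main}. Certificates give it directly.

\begin{theorem}[\citealp{QT}]\label{thm:strict}
An order pair has a strictly convex completion exactly when TSP holds for it on all finite menus.
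\end{theorem}

\begin{proof}
Let $\succsim$ be a strictly convex completion and let $x$ be a worst member of a finite menu $A$. As before, $\{y:y\succsim x\}$ contains $\Lambda(A)$ and is disjoint from $x^{\downarrow}_P$. If $x$ were strictly between distinct points $z,w\in\Lambda(A)$, say with $z\succsim w$, we would have $x\succ w\succsim x$. So $x$ is an extreme point of $\Lambda(A)$, and TSP holds on $A$.\medskip

For the converse, fix a relation $Q$ and say that $s$ is \textit{excluded} in a convex set $C$ if $C$ meets $s^{\downarrow}_Q$ or $s$ lies strictly between two distinct points of $C$. Exclusion persists when $C$ is enlarged. TSP fails for $(R,Q)$ on $A$ exactly when every member of $A$ is excluded in $\Lambda(A)$, and such a failure uses only finitely many pairs of $Q$. Step 1 therefore applies with TSP in place of SP. It gives a maximal $Q\supseteq P$ and a complete relation $\succsim$ whose asymmetric part is $Q$.\medskip

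Now call a finite set $S$ a certificate for $(x,y)$ if $x\in\Lambda(S\cup\{y\})$ and every member of $S$ is excluded in $\Lambda(S\cup\{y\})$. Adding the pair $(y,x)$ to $Q$ can newly exclude only $y$, and only in sets that contain $x$. So Step 2 shows again that $x\succsim y$ if and only if $(x,y)$ has a certificate. The empty certificate gives $R\subseteq{\succsim}$.\medskip

For transitivity, let $S$ and $T$ be certificates for $(x,y)$ and $(y,z)$, and put $D=S\cup T\cup\{z\}$. Then $y\in\Lambda(D)$. If $y\in\Gamma(D)$, then $\Lambda(S\cup\{y\})\subseteq\Lambda(D)$, and $S\cup T$ is a certificate for $(x,z)$. Otherwise $y$ lies in $co(\Gamma(D))$ but not in $\Gamma(D)$, so it is not an extreme point of $\Lambda(D)$. It is thus excluded in $\Lambda(D)$, and $S\cup T\cup\{y\}$ is a certificate for $(x,z)$.\medskip

For strict convexity, let $x\succsim y$ with $x\neq y$, and let $m$ lie strictly between $x$ and $y$. Suppose that $y\succsim m$. Then $x\succsim m$ as well, so there are certificates $S$ for $(x,m)$ and $T$ for $(y,m)$. The set $\Lambda(S\cup T\cup\{m\})$ contains $x$ and $y$. Hence $m$ is excluded in it, as is every member of $S\cup T$. This contradicts TSP on $S\cup T\cup\{m\}$, so $m\succ y$.
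\end{proof}

\begin{thebibliography}{99}

\bibitem[Demuynck(2009)]{Demuynck}
Demuynck, T. (2009). ``A General Extension Result with Applications to Convexity, Homotheticity and Monotonicity.'' \textit{Mathematical Social Sciences} 57, 96--109.

\bibitem[De Pascale and Pegon(2026)]{DP}
De Pascale, L., and P. Pegon (2026). ``The Quasi-Convex Rockafellar Theorem.'' arXiv:2610.20542.

\bibitem[Duggan(1999)]{Duggan}
Duggan, J. (1999). ``A General Extension Theorem for Binary Relations.'' \textit{Journal of Economic Theory} 86, 1--16.

\bibitem[Gonczarowski et al.(2019)]{GKS}
Gonczarowski, Y. A., S. D. Kominers, and R. I. Shorrer (2019). ``To Infinity and Beyond: A General Framework for Scaling Economic Theories.'' arXiv:1906.10333.

\bibitem[M\"ohring et al.(2004)]{MSS}
M\"ohring, R. H., M. Skutella, and F. Stork (2004). ``Scheduling with AND/OR Precedence Constraints.'' \textit{SIAM Journal on Computing} 33, 393--415.

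\bibitem[Quah and Tang(2026)]{QT}
Quah, J. K.-H., and R. Tang (2026). ``Revealed Convex Preference.'' arXiv:2610.34771.

\bibitem[Scapparone(1999)]{Scapparone}
Scapparone, P. (1999). ``Existence of a Convex Extension of a Preference Relation.'' \textit{Decisions in Economics and Finance} 22, 5--11.

\bibitem[Suzumura(1976)]{Suzumura}
Suzumura, K. (1976). ``Remarks on the Theory of Collective Choice.'' \textit{Economica} 43, 381--390.

\bibitem[Szpilrajn(1930)]{Szpilrajn}
Szpilrajn, E. (1930). ``Sur l'extension de l'ordre partiel.'' \textit{Fundamenta Mathematicae} 16, 386--389.

\bibitem[Varian(1982)]{Varian}
Varian, H. R. (1982). ``The Nonparametric Approach to Demand Analysis.'' \textit{Econometrica} 50, 945--973.

\end{thebibliography}

\end{document}
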